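\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\e{\varepsilon}

\title{A short proof of existence and uniqueness\\
for a class of Hamilton-Jacobi equations with constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirrahimi and Roquejoffre proved that, for concave data, the equation
$\p_tu=|\nabla u|^2+R(x,I(t))$ with the constraint $\max_xu=0$ has exactly one
solution $(u,I)$, and that this solution is classical. We give a short,
self-contained proof of their theorem, covering existence, uniqueness and
regularity. It rests on one inequality between two characteristics. This
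inequality shows that characteristics do not cross, that $u$ stays uniformly
concave, and that $I$ is the fixed point of a contraction on the whole time axis.

\medskip
\noindent{\bf R\'esum\'e.}
{\bf Une preuve courte d'existence et d'unicit\'e pour une classe d'\'equations de
Hamilton-Jacobi avec contraintes.}
Nous red\'emontrons le th\'eor\`eme d'existence, d'unicit\'e et de r\'egularit\'e de
Mirrahimi et Roquejoffre \`a partir d'une seule in\'egalit\'e entre deux
caract\'eristiques. Celle-ci interdit leur croisement, propage la concavit\'e de $u$,
et fait de $I$ le point fixe d'une contraction globale en temps.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}
On cherche un couple $(u,I)$ v\'erifiant (\ref{HJ}), o\`u $u_0$ et $R(\cdot,I)$ sont
uniform\'ement concaves et $\p_IR<0$. Fixons d'abord $I$. L'in\'egalit\'e (\ref{key}),
appliqu\'ee \`a deux caract\'eristiques de la m\^eme \'equation, fournit une solution
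classique concave, dont on note $\bar x^I(t)$ le point de maximum. En ce point
l'impulsion s'annule, de sorte que la m\^eme in\'egalit\'e contr\^ole la d\'ependance de
$\bar x^I$ en $I$. La contrainte s'\'ecrit $R(\bar x^I,I)=0$ et se r\'esout alors
sur $[0,+\infty)$ par une seule application du th\'eor\`eme de Banach. Deux fonctions
test explicites donnent l'unicit\'e parmi les solutions de viscosit\'e.

\section{Introduction}
This note is concerned with the pairs $(u(t,x),I(t))$ that satisfy
\begin{equation}\label{HJ}
\begin{cases}
\p_tu=|\nabla u|^2+R(x,I(t))\quad(t>0,\ x\in\R^d),\qquad \displaystyle\max_xu(t,x)=0,\\
I(0)=I_0>0,\qquad u(0,x)=u_0(x).
\end{cases}
\end{equation}
The symbols $\nabla$, $D^2$, $D^3$ refer to the variable $x$, all constants $K$ and $L$
are positive, and $\R^+=[0,\infty)$. The initial datum is subject to
$$
-\underline L_0-\underline L_1|x|^2\le u_0\le\overline L_0-\overline L_1|x|^2,\qquad
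-2\underline L_1\le D^2u_0\le-2\overline L_1,\qquad D^3u_0\in L^\infty(\R^d),
$$
and is compatible with the constraint:
\begin{equation}\label{comp}
\max u_0=u_0(\bar x_0)=0,\qquad R(\bar x_0,I_0)=0.
\end{equation}
A \emph{solution} of (\ref{HJ}) is a pair of continuous functions, on $\R^+\times\R^d$ and
$\R^+$ respectively, for which the partial differential equation holds in the viscosity
sense and the other conditions hold pointwise. Classical solutions are a special case.
We prove the following theorem of Mirrahimi and Roquejoffre \cite{MR0,MR1}.

\begin{theorem}\label{main}
Let $R\in C^2$ satisfy $-\underline K_2\le\p_IR\le-\overline K_2$ and
$\max_xR(x,I_M)=0=R(0,I_M)$ for some $I_M>0$. Assume that, for $0\le I\le I_M$ and
$1\le i,j\le d$,
\begin{gather*}
-\underline K_1|x|^2\le R\le\overline K_0-\overline K_1|x|^2,\qquad
-2\underline K_1\le D^2R\le-2\overline K_1,\\
|\p^2_{Ix_i}R|+|\p^3_{Ix_ix_j}R|\le K_3,\qquad \|D^3R(\cdot,I)\|_{L^\infty}\le K_4.
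\end{gather*}
Then (\ref{HJ}) has exactly one solution $(u,I)$. It is classical, and
$$
u\in L^\infty_{\rm loc}\big(\R^+;W^{3,\infty}_{\rm loc}(\R^d)\big)\cap
W^{1,\infty}_{\rm loc}\big(\R^+;L^\infty_{\rm loc}(\R^d)\big),\qquad I\in W^{1,\infty}(\R^+).
$$
\end{theorem}

Condition (\ref{comp}) and the uniformity of $K_4$ in $I$ are implicit in the statement of
\cite{MR0}; they are written out in \cite{MR1}.

Solutions were first constructed by vanishing viscosity \cite{BP,BMP,LMP}, and \cite{BP}
contains a uniqueness result for separable $R$. The proof of Theorem \ref{main} sketched in
\cite{MR0} and completed in \cite{MR1} is a short-time fixed point argument for the ODE
satisfied by the maximum point of $u$. This ODE contains $D^2u$. One must therefore show
that $I\mapsto u$ is Lipschitz for the $W^{2,\infty}$ norm, which requires bounds on $D^3u$,
and then restart the construction on successive time intervals. Calvez and Lam \cite{CL}
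later proved uniqueness without concavity, when $I$ has bounded variation. They identify
viscosity solutions with value functions, bound the velocities of optimal curves in $BV$,
and compare weighted integrals of $I_1-I_2$. Their theorem covers many equations that we do
not treat, but it does not address existence or classical regularity. See \cite{Kim,LLP}
for one-dimensional problems.

From \cite{MR0,MR1} we keep the idea of recovering $I$ from the maximum point $\bar x$
through $R(\bar x,I)=0$, and of closing the loop with a contraction. The simplification is
that $\bar x$ is estimated as the point where the momentum of a characteristic vanishes.
Then no Hessians have to be compared and no restarting is needed. The same estimate solves
the unconstrained equation, so we need no control formula, viscous approximation or general
comparison principle either. We use only basic ODE theory, the implicit function theorem
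and Banach's fixed point theorem.

Section 2 recalls the origin of the problem and of the tools. Existence and regularity are
proved in Section 3, and uniqueness in Section 4. Section 5 applies the main inequality to
the dependence on the initial datum.

\section{Background and motivation}
Consider a population with density $n_\e(t,x)$ over a trait $x$, subject to small mutations
and competing for one resource:
$$
\e\,\p_tn_\e=\e^2\Delta n_\e+n_\e R(x,I_\e(t)),\qquad
I_\e(t)=\int_{\R^d}\psi(x)n_\e(t,x)\,dx,
$$
where $\psi$ is a positive weight. Problem (\ref{HJ}) describes the limit of
$(\e\log n_\e,I_\e)$ as $\e\to0$, and the maximum point $\bar x(t)$ of $u(t,\cdot)$ is the
dominant trait \cite{DJMP,BP}. The relation $R(\bar x,I)=0$, the equation (\ref{canon}) for
$\bar x$ and the monotonicity of $I$ are known from \cite{DJMP,LMP,MR1}. We rederive them
below by the usual computations.

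Our main computation differentiates the scalar product of a difference of positions and a
difference of momenta. This device is standard for forward-backward stochastic equations
\cite{HP} and for displacement monotone mean field games \cite{MM}. For the relation between
convexity, linear shifts of the momentum and global classical solutions, see \cite{BM}.
For a single function $I$, our inequality is a Hamiltonian version of the concavity
estimate in \cite[Section 2]{MR1}. The exponentially weighted norm in Lemma \ref{contr} is
Bielecki's \cite{Bie}, and Lemma \ref{visc} is a barrier argument of the usual kind.

\section{Existence}
For $0<T\le\infty$, let $\mathcal I_T=C([0,T);[0,I_M])$. Given $I\in\mathcal I_T$, the
characteristic $(X,P)(t,y)$ issued from $y\in\R^d$ is the solution of
\begin{equation}\label{char}
\dot X=-2P,\qquad\dot P=\nabla R(X,I(t)),\qquad X(0)=y,\quad P(0)=\nabla u_0(y).
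\end{equation}
Since $D^2R$ is bounded and continuous, it exists on $[0,T)$ and is $C^1$ in $(t,y)$.
(To apply the implicit function theorem at $t=0$, extend $I$ by $I(0)$ for $t<0$.) Set
$$
\lambda=\min\Big(\overline L_1,\sqrt{\overline K_1/2}\Big),\qquad
C_0=\frac{dK_3^2}{4\overline K_1}.
$$
The main inequality is the following.

\begin{lemma}\label{keylem}
Let $(X_1,P_1)$ and $(X_2,P_2)$ be characteristics for $I_1$ and $I_2\in\mathcal I_T$, issued
from any two points. At every time $t<T$,
\begin{equation}\label{key}
\lambda|X_1-X_2|^2+(X_1-X_2)\cdot(P_1-P_2)\le C_0\int_0^t|I_1-I_2|^2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=X_1-X_2$, $\zeta=P_1-P_2$ and $Q=\lambda|\xi|^2+\xi\cdot\zeta$. The concavity of $u_0$
gives $Q(0)\le(\lambda-2\overline L_1)|\xi(0)|^2\le0$. By (\ref{char}) and the bounds on $D^2R$
and $\p_I\nabla R$,
\begin{align*}
\dot Q&=2\lambda^2|\xi|^2-2|\zeta+\lambda\xi|^2
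+\xi\cdot\big(\nabla R(X_1,I_1)-\nabla R(X_2,I_2)\big)\\
&\le-\overline K_1|\xi|^2+\sqrt d\,K_3|\xi|\,|I_1-I_2|\ \le\ C_0|I_1-I_2|^2.\qedhere
\end{align*}
\end{proof}

We first use (\ref{key}) with $I_1=I_2$, to solve the equation without the constraint.

\begin{lemma}\label{free}
Let $I\in\mathcal I_T$. Each map $X(t,\cdot)$ is a bijection of $\R^d$, and its inverse $Y(t,x)$
is $C^1$ in $(t,x)$. The problem
\begin{equation}\label{cauchy}
\p_tu=|\nabla u|^2+R(x,I(t)),\qquad u(0,\cdot)=u_0
\end{equation}
has a solution $u=u^I$ such that $u$ and $\nabla u$ are $C^1$ on $[0,T)\times\R^d$, and
$$
\nabla u(t,X)=P,\qquad D^2u\le-\lambda.
$$
Moreover $D^2u$ is bounded and Lipschitz in $x$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
For two characteristics with the same $I$, (\ref{key}) reads
$\xi\cdot\zeta\le-\lambda|\xi|^2$. Hence $\frac d{dt}|\xi|^2=-4\xi\cdot\zeta\ge0$, and
$$
|X(t,y)-X(t,y')|\ge|y-y'|.
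$$
So $X(t,\cdot)$ is injective with closed range. Its differential $A=D_yX$ is invertible, with
$\|A^{-1}\|\le1$, so the range is also open, and equals $\R^d$. The inverse $Y$ is
$1$-Lipschitz in $x$, and $C^1$ by the implicit function theorem. With $B=D_yP$ we have
\begin{equation}\label{lin}
\dot A=-2B,\qquad\dot B=D^2R(X,I)A,\qquad A(0)={\rm Id},\quad B(0)=D^2u_0(y).
\end{equation}

As usual in the method of characteristics, define $u$ by
$$
u(t,X(t,y))=Z(t,y):=u_0(y)+\int_0^t\big(R(X,I)-|P|^2\big)\,ds.
$$
The vectors $\nabla_yZ$ and $A^{\top}P$ agree at $t=0$, and both have time derivative
$A^{\top}\nabla R-2B^{\top}P$. They are therefore equal, which means that $\nabla u(t,X)=P$.
Next, $\p_tu(t,X)-2|P|^2=\dot Z=R-|P|^2$, which is (\ref{cauchy}). The gradient
$\nabla u=P(t,Y)$ is $C^1$, and $\xi\cdot\zeta\le-\lambda|\xi|^2$ now says that
$D^2u\le-\lambda$.

Finally, fix a bounded time interval. The linear system (\ref{lin}) has bounded coefficients
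and data, so $A$ and $B$ are bounded and $X$ is Lipschitz in $y$. By the bounds on $D^3R$ and
$D^3u_0$, the coefficients and data are then Lipschitz in $y$. By Gronwall's lemma, so are
$A$ and $B$. Hence $D^2u=(BA^{-1})(t,Y)$ is bounded and Lipschitz in $x$.
\end{proof}

Being uniformly concave, $u^I(t,\cdot)$ has a unique maximum point $\bar x^I(t)$, which is the
only zero of its gradient. By the implicit function theorem, $\bar x^I$ is $C^1$. The
characteristic that reaches $\bar x^I(t)$ at time $t$ has $P=0$ at that time. A second use of
(\ref{key}) therefore gives, for $I_1,I_2\in\mathcal I_T$,
\begin{equation}\label{stab}
\lambda\,|\bar x^{I_1}(t)-\bar x^{I_2}(t)|^2\le C_0\int_0^t|I_1-I_2|^2\,ds.
\end{equation}

We now write the constraint as a fixed point equation. The open set
$\Omega=\{x:R(x,0)>0\}$ is bounded and contains $\bar x_0$. Let $M$ be the supremum of
$|\nabla R|$ on $\Omega\times[0,I_M]$. For $x\in\Omega$ we have $R(x,0)>0\ge R(x,I_M)$, so
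$R(x,\cdot)$ has a unique zero $J(x)\in(0,I_M]$. The function $J$ is $C^1$ in $\Omega$, with
$$
\nabla J(x)=\frac{\nabla R}{|\p_IR|}(x,J(x)),\qquad 0<J(x)\le\frac{R(x,0)}{\overline K_2}.
$$
In particular $J$ tends to $0$ on $\p\Omega$. Extended by $0$ outside $\Omega$, it is Lipschitz
on $\R^d$ with constant $M/\overline K_2$. For $I>0$, the equations $R(x,I)=0$ and $I=J(x)$ are
equivalent. Since $\max u_0=0$ and, by (\ref{cauchy}),
$\frac d{dt}u^I(t,\bar x^I(t))=R(\bar x^I(t),I(t))$, we obtain for every \emph{positive}
$I\in\mathcal I_T$:
\begin{equation}\label{equiv}
\max_xu^I(t,x)=0\ \hbox{ for all }t<T\quad\Longleftrightarrow\quad
I=\Phi(I),\qquad\hbox{where }\Phi(I):=J(\bar x^I).
\end{equation}

\begin{lemma}\label{contr}
For every $T\in(0,\infty]$, the map $\Phi:\mathcal I_T\to\mathcal I_T$ has exactly one fixed
point.
\end{lemma}

\begin{proof}
Let $\kappa=C_0M^2/(\lambda\overline K_2^2)$ and $\|f\|=\sup_{t<T}e^{-\kappa t}|f(t)|$. The set
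$\mathcal I_T$ is complete for this norm. By (\ref{stab}),
$$
|\Phi(I_1)(t)-\Phi(I_2)(t)|^2\le\kappa\int_0^t|I_1-I_2|^2\,ds
\le\tfrac12e^{2\kappa t}\|I_1-I_2\|^2,
$$
so $\Phi$ is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence and regularity]
Let $I^*$ be the fixed point for $T=\infty$, and put $u=u^{I^*}$, $\bar x=\bar x^{I^*}$.
Differentiating $\nabla u(t,X)=P$ in time shows that $\p_t\nabla u=\nabla R$ wherever
$\nabla u=0$. Thus $\nabla u(t,\bar x(t))=0$ yields
\begin{equation}\label{canon}
\dot{\bar x}=\big(-D^2u(t,\bar x)\big)^{-1}\nabla R(\bar x,I^*).
\end{equation}
At any time when $I^*=J(\bar x)$ is positive, we have $\bar x\in\Omega$ and
$$
\dot I^*=\frac{\nabla R\cdot(-D^2u)^{-1}\nabla R}{|\p_IR|}
\in\Big[0,\frac{M^2}{\lambda\overline K_2}\Big].
$$
By (\ref{comp}), $I^*(0)=J(\bar x_0)=I_0>0$. It follows that $I_0\le I^*\le I_M$ at all times
and that $I^*\in W^{1,\infty}(\R^+)$. The constraint holds by (\ref{equiv}), and $u$ has the
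stated regularity by Lemma \ref{free}.
\end{proof}

\section{Uniqueness}
Since $\Phi$ has only one fixed point, it remains to check that every solution of (\ref{HJ})
arises from the construction of Section 3. Write
$$
E[\varphi]=\p_t\varphi-|\nabla\varphi|^2-R(x,I(t)).
$$
Recall that a continuous function $v$ is a viscosity solution if, for every $C^1$ function
$\varphi$, one has $E[\varphi]\le0$ at the local maxima of $v-\varphi$ in $\{t>0\}$, and
$E[\varphi]\ge0$ at the local minima.

\begin{lemma}\label{visc}
Let $I\in\mathcal I_T$, and let $v\in C([0,T)\times\R^d)$ be a viscosity solution of
(\ref{cauchy}) that is bounded above. Then $v=u^I$.
\end{lemma}

\begin{proof}
Write $u=u^I$. Fix $\tau\in(0,T)$ and $\eta>0$, and work in $[0,\tau)\times\R^d$.

To prove $v\le u$, set
$$
w=\sqrt{1+|x|^2}+(1+\overline K_0)t+\frac1{\tau-t},\qquad\varphi=\log(e^u+\eta e^w).
$$
We have $E[w]>0$, because $|\nabla w|\le1$ and $R\le\overline K_0$. The first derivatives of
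$\varphi$ are convex combinations of those of $u$ and $w$, with weights
$\theta=e^{u-\varphi}\in(0,1)$ and $1-\theta$. By convexity of $|\cdot|^2$,
$E[\varphi]\ge(1-\theta)E[w]>0$. Since $v$ is bounded above and $\varphi\ge w+\log\eta$, the
function $v-\varphi$ attains its maximum. It can only do so at $t=0$, where it is negative.
Hence $v\le\varphi$, and $\eta\to0$ gives $v\le u$.

To prove $v\ge u$, fix $\rho>0$. On the bounded set
$U=\{(t,x):0\le t<\tau,\ |Y(t,x)|<\rho\}$, put
$$
g=\frac\eta{\tau-t}+\frac\eta{\rho^2-|Y|^2}.
$$
Since $Y$ is constant along the curves $\dot X=-2\nabla u(t,X)$,
$$
E[u-g]=-(\p_tg-2\nabla u\cdot\nabla g)-|\nabla g|^2
=-\frac\eta{(\tau-t)^2}-|\nabla g|^2<0.
$$
The function $v-u$ is bounded on $U$ and $g$ has compact sublevel sets, so $v-(u-g)$ attains
its minimum on $U$. It can only do so at $t=0$, where it is positive. Hence $v\ge u-g$ on $U$.
Let $\eta\to0$, then $\rho\to\infty$. As $\tau<T$ is arbitrary, the lemma follows.
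\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: uniqueness]
Let $(v,I)$ be a solution of (\ref{HJ}). If $t>0$ and $x$ maximizes $v(t,\cdot)$, the
constraint makes $(t,x)$ a maximum point of $v$ in both variables. The test function
$\varphi=0$ gives $R(x,I(t))\ge0\ge R(x,I_M)$. Thus $I\le I_M$.

Let $T\in(0,\infty]$ be the first zero of $I$, with $T=\infty$ if there is none. On $[0,T)$,
Lemma \ref{visc} gives $v=u^I$, and then (\ref{equiv}) gives $I=\Phi(I)$. The restriction of
$I^*$ to $[0,T)$ is also a fixed point, so $I=I^*\ge I_0$ on $[0,T)$ by Lemma \ref{contr}. By
continuity of $I$, this forces $T=\infty$. Hence $(v,I)=(u^{I^*},I^*)$.
\end{proof}

The bound on $\p^3_{Ix_ix_j}R$ was never used, and those on $D^3R$ and $D^3u_0$ served only to
show that $D^2u$ is Lipschitz. So, for $C^2$ data, all of Theorem \ref{main} except the
$W^{3,\infty}$ estimate holds without any assumption on third derivatives.

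\section{Application}
The computation of Lemma \ref{keylem} also measures how the dominant trait and the competition
depend on the initial population.

\begin{corollary}
Let $(u_1,I_1)$ and $(u_2,I_2)$ solve (\ref{HJ}) with the same $R$, and with initial data that
satisfy the assumptions of Section 1 with the same constants. Let $\bar x_1$, $\bar x_2$ be
their maximum points, and suppose that
$\delta=\|\nabla u_1(0,\cdot)-\nabla u_2(0,\cdot)\|_{L^\infty}$ is finite. Then, for all $t\ge0$,
$$
\frac{\overline K_2}M\,|I_1(t)-I_2(t)|\le|\bar x_1(t)-\bar x_2(t)|
\le\frac{\delta\,e^{\kappa t/2}}{2\sqrt{\lambda\overline L_1}}.
$$
\end{corollary}

\begin{proof}
The first inequality follows from $I_i=J(\bar x_i)$. In the proof of Lemma \ref{keylem}, only
the initial bound changes. It becomes
$Q(0)\le-\overline L_1|\xi(0)|^2+\delta|\xi(0)|\le\delta^2/(4\overline L_1)$. In place of
(\ref{stab}) we thus obtain
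$$
|\bar x_1(t)-\bar x_2(t)|^2\le\frac{\delta^2}{4\lambda\overline L_1}
+\kappa\int_0^t|\bar x_1-\bar x_2|^2\,ds,
$$
and Gronwall's lemma gives the second inequality.
\end{proof}

\end{document}
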